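\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{question}[definition]{Question}

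\title{Curves, filters and definable compactness in NIP structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C45 (Primary); 03C64, 54D30 (Secondary).}

\begin{abstract}
We show that, in every NIP structure, definable compactness can be tested in one variable: a definable topological space is definably compact if and only if every definable set-valued curve in it has a cluster point along every definable filter base on its domain. No separation axiom, choice function or notion of dimension is assumed. This extends the characterization by curves and transversals in~\cite{AG21} from o-minimal to NIP structures. In linearly ordered dp-minimal structures we also obtain the characterization by definable types, and by ordinary curves in Hausdorff spaces. We determine the o-minimal structures in which ordinary curves suffice for all spaces. Examples show that the main theorem fails without NIP, with single-valued curves, or with chains in place of filter bases.
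\end{abstract}

\section*{Introduction}

We study when the compactness of a definable topological space can be detected by objects that depend on a single variable.

A definable topological space in a structure $\MM$ is a definable set $X$ with a topology $\tau$ that has a definable basis. Following Fornasiero and Johnson (see~\cite{Joh18}), it is \emph{definably compact} if every definable downward directed family of nonempty closed sets has a common point. This condition involves families with any number of parameters. The older o-minimal notion of Peterzil and Steinhorn~\cite{PS99}, \emph{curve-compactness}, asks only that definable curves converge.

And\'ujar Guerrero~\cite{AG21,AG25} proved that, in an o-minimal structure, definable compactness is equivalent to the existence of limits for definable types. He also characterized it by the existence of finite transversals for definable families of closed sets that are consistent, or have the $(p,q)$-property with $q$ large enough. Finally, he showed that it is equivalent to curve-compactness if $\tau$ is Hausdorff or $\MM$ has definable choice, but not in general. And\'ujar Guerrero and Johnson~\cite[Theorem 8.11]{AGJ} proved an analogous theorem for $p$-adically closed fields, and Fujita~\cite{Fuj23} studied definably complete locally o-minimal structures. These results about curves rest on the geometry of the structures concerned. In~\cite{AG25} the o-minimal theorem is proposed as a guide to other NIP settings.

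We treat all NIP structures. A \emph{multicurve} in $X$ is a definable family $(\Gamma_t)_{t\in D}$ of nonempty subsets of $X$, where $D\subseteq M^1$. If every $\Gamma_t$ is a singleton we call it a \emph{curve}. Given a filter base $\FF$ on $D$, a \emph{cluster point along $\FF$} is a point of
\[
\bigcap_{F\in\FF}\cl\Big(\bigcup_{t\in F}\Gamma_t\Big).
\]
We say that $(X,\tau)$ is \emph{multicurve-compact} if every multicurve has a cluster point along every definable filter base on its domain. In an o-minimal structure, the restriction of this condition to curves is precisely curve-compactness. Our main result is the following.

\begin{thmx}\label{thm:A}
Let $(X,\tau)$ be a definable topological space in an NIP structure $\MM$. The following are equivalent.
\begin{enumerate}[(1)]
\item $(X,\tau)$ is definably compact.
\item $(X,\tau)$ is multicurve-compact.
\item Every consistent definable family of closed sets has a finite transversal.
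\item For every $q\geq 2$, every definable family $\CC$ of nonempty closed sets with the $(\omega,q)$-property and dual shatter function $\pi^*_\CC(n)=o(n^q)$ has a finite transversal.
\end{enumerate}
If $\MM$ has definable Skolem functions, then it suffices to consider curves in (2).
\end{thmx}

The point of the theorem is that (2) implies the other conditions. Condition (4) is obtained from (3) through known theorems of Matou\v{s}ek~\cite{Mat04} and of Jung and P\'alv\"olgyi~\cite{JP24}.

In the presence of dp-minimality and a linear order, definable filter bases on $M$ reduce to monotone families. This gives the next theorem, which applies for instance to weakly o-minimal theories and to Presburger arithmetic.

\begin{thmx}\label{thm:B}
Suppose that $\MM$ is a dp-minimal expansion of a linear order. Then the conditions in Theorem~\ref{thm:A} are equivalent to each of the following.
\begin{enumerate}[(1)]
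\setcounter{enumi}{4}
\item Every monotone definable family of nonempty closed sets, indexed by a nonempty subset of $M$, has a common point.
\item Every definable type in $X$ has a limit.
\end{enumerate}
If $\tau$ is Hausdorff, they are also equivalent to:
\begin{enumerate}[(1)]
\setcounter{enumi}{6}
\item Every curve in $X$ has a cluster point at each end of its domain.
\end{enumerate}
\end{thmx}

Within o-minimality we identify how much definable choice the theorem of~\cite{AG21} needs. Say that an o-minimal structure has \emph{choice for germs} if every definable family $(Y_t)_{a<t<b}$ of nonempty sets, where $a,b\in M\cup\{\pm\infty\}$, has a definable selection $t\mapsto y_t\in Y_t$ on some interval $(a,a')$ and on some interval $(b',b)$.

\begin{thmx}\label{thm:C}
Let $\MM$ be o-minimal. Then every curve-compact definable topological space is definably compact if and only if $\MM$ has choice for germs.
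\end{thmx}

The paper is organized as follows. Section~\ref{sec:prelim} contains preliminaries.

In Section~\ref{sec:generic} we show that, relative to a suitable ideal, any definable relation is generically constant on some product of large sets. This replaces cell decomposition. The argument is of the kind familiar from Rosenthal's dichotomy (see~\cite{Sim15} for its use with NIP formulas), and a counterpart for measures appears in~\cite{CS21}.

In Section~\ref{sec:filters} we use this to produce definable filter bases, and to exhaust a subset of $M$ by iterated one-variable limits. We fix a Boolean combination of members of a family inside which generic intersections imply further members. This idea comes from work on the definable $(p,q)$-theorem~\cite{BK18,Kap24,BKR26}. We need the implications to run in both directions between two collections of definable sets, and we arrange this by a counting argument.

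In Section~\ref{sec:compactness} we prove the three theorems. We then show that (2) need not imply (1) without NIP (Example~\ref{ex:IP}). We also show that, even for Hausdorff spaces in dp-minimal structures, one can replace neither multicurves by curves (Example~\ref{ex:curves}) nor filter bases by chains (Example~\ref{ex:chains}).

\section{Preliminaries}\label{sec:prelim}

We work in a one-sorted structure $\MM$ with universe $M$, and allow parameters in definitions. A family $(C_t)_{t\in T}$ is definable if $T$ and $\{(t,x):t\in T,\ x\in C_t\}$ are definable. For $\bar b=(b_1,\ldots,b_n)\in T^n$ we write $C(\bar b)=C_{b_1}\cap\cdots\cap C_{b_n}$. For $R\subseteq S\times T$ we write $R_s=\{t:(s,t)\in R\}$ and $R^t=\{s:(s,t)\in R\}$.

\subsection{Filter bases and topologies}

A family of sets is \emph{consistent} if it has the finite intersection property. A \emph{transversal} is a set that meets all of its members. A \emph{filter base} on $Y$ is a nonempty downward directed family of nonempty subsets of $Y$. It \emph{refines} a family $\SSS$ if every member of $\SSS$ contains one of its members. A \emph{limit} of a type in $X$ is a point that lies in every closed set of the type.

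The next fact is standard (see~\cite{Joh18,AG25}).

\begin{fact}\label{fact:basic}
\begin{enumerate}[(i)]
\item A filter base with a finite transversal has a common point.
\item A product of two definably compact spaces is definably compact.
\end{enumerate}
\end{fact}
\begin{proof}
For (i), if each point of a finite set is omitted by some member, then one member omits them all. For (ii), let $\FF$ be a definable filter base of closed subsets of $X\times Y$. Choose $x$ in the closure of $\pi_X(F)$ for all $F\in\FF$. Then choose $y$ in the closure of $\pi_Y(F\cap(U\times Y))$ for all $F\in\FF$ and all basic neighborhoods $U$ of $x$. We have $(x,y)\in\bigcap\FF$.
\end{proof}

\subsection{VC theory}

The \emph{atoms} of finitely many subsets of $Y$ are the nonempty regions of their Venn diagram. The dual shatter function $\pi^*_\SSS(n)$ is the largest number of atoms of $n$ members of $\SSS$. By the Sauer--Shelah lemma, $\MM$ is NIP if and only if $\pi^*_\SSS$ is bounded by a polynomial for every definable family $\SSS$.

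A family has the \emph{$(p,q)$-property} if among any $p$ distinct members some $q$ have a common point. We allow $p=\omega$.

\begin{fact}[\cite{Mat04,JP24}]\label{fact:pq}
Let $q\geq2$, and let $\SSS$ be a family of nonempty sets with $\pi^*_\SSS(n)=o(n^q)$ and the $(\omega,q)$-property. Then $\SSS$ has the $(p,q)$-property for some finite $p$, and there is $l$ such that every finite subfamily has a transversal of size at most $l$.
\end{fact}

Indeed, by~\cite[Theorem 2]{Mat04} the hypergraph of intersecting $q$-element subfamilies has the fractional Helly property. By~\cite[Theorem 4]{JP24}, if such a hypergraph has arbitrarily large finite independent sets then it has an infinite one. This gives $p$, and Matou\v{s}ek's $(p,q)$-theorem~\cite[Theorem 4]{Mat04} gives $l$.

\section{Generic relations}\label{sec:generic}

In this section and the next, $\MM$ is NIP and $\aleph_1$-saturated, and its language is countable. By saturation, a cover of a definable set by countably many definable sets has a finite subcover.

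Call a subset of $M^n$ \emph{ind-definable} if it is a countable union of definable sets. These sets are closed under countable unions, finite intersections and projections. By saturation they are also closed under universal quantification. A class $\II$ of definable subsets of a definable set $T$ is \emph{ind-definable} if $\{e:A_e\in\II\}$ is ind-definable for every definable family $(A_e)$ of subsets of $T$. It is an \emph{ideal} if it contains $\emptyset$ and is closed under finite unions and definable subsets, and it is \emph{proper} if $T\notin\II$.

Fix a proper ind-definable ideal $\II$ on $T$. We call its members \emph{small}, and the other definable subsets of $T$ \emph{large}.

\begin{lemma}\label{lem:rectangle}
Let $\KK$ be any proper ideal on a definable set $S$, let $R\subseteq S\times T$ be definable, and let $B\subseteq T$ be large. There are a definable set $S'\subseteq S$ outside $\KK$ and a large set $B'\subseteq B$ such that either $B'\setminus R_s$ is small for all $s\in S'$, or $B'\cap R_s$ is small for all $s\in S'$.
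\end{lemma}
\begin{proof}
Suppose not. For a large set $B'\subseteq B$, consider the set of $s\in S$ such that $B'\setminus R_s$ or $B'\cap R_s$ is small. By ind-definability and our supposition, it is a countable union of members of $\KK$. By saturation, countably many members of $\KK$ cannot cover $S$. So, given finitely many large subsets of $B$, some $R_s$ divides each of them into two large parts. By recursion we find $s_1,s_2,\ldots$ such that $R_{s_1},\ldots,R_{s_n}$ have $2^n$ atoms for every $n$. This contradicts NIP.
\end{proof}

\begin{definition}
A \emph{box} of length $n$ is a tuple $\bar B=(B_1,\ldots,B_n)$ of large sets. A \emph{sub-box} is obtained by replacing each $B_i$ with a large subset.

We define when a definable set $R\subseteq T^n$ is \emph{generic in $\bar B$} by recursion on $n$. For $n=0$ it means that $R$ is nonempty. For $n>0$ it means that there is a definable set $R'\subseteq T^{n-1}$, generic in $(B_1,\ldots,B_{n-1})$, such that $B_n\setminus R_w$ is small for every $w\in R'$.
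\end{definition}

Informally, $R$ holds for almost all $b_1\in B_1$, then almost all $b_2\in B_2$, and so on. The order of the coordinates matters. Each of the following is immediate by induction on $n$.

\begin{fact}\label{fact:generic}
Let $R\subseteq T^n$ be generic in $\bar B$.
\begin{enumerate}[(a)]
\item $R$ meets $B_1\times\cdots\times B_n$. The sets generic in $\bar B$ are closed under finite intersections and definable supersets.
\item $R$ is generic in every sub-box of $\bar B$.
\item If $n>0$ then, for all $b\in B_1$ outside some small set, $R_b$ is generic in $(B_2,\ldots,B_n)$.
\item The projection of $R$ to the first $k$ coordinates is generic in $(B_1,\ldots,B_k)$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:box}
Let $R\subseteq T^n$ be definable. Every box $\bar B$ of length $n$ has a sub-box in which $R$ or $T^n\setminus R$ is generic.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\KK$ consist of the definable subsets of $T^{n-1}$ that are generic in no sub-box of $(B_1,\ldots,B_{n-1})$. Suppose that $S_1\cup S_2$ is generic in some sub-box. By the induction hypothesis, $S_1$ or its complement is generic in a smaller sub-box, and in the second case $S_2$ is generic there. Hence $\KK$ is a proper ideal.

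Apply Lemma~\ref{lem:rectangle} to $S=T^{n-1}$ and $B=B_n$, obtaining $S'$ and $B'$. Take a sub-box in which $S'$ is generic, and append $B'$ to it.
\end{proof}

\section{Filter bases}\label{sec:filters}

The goal of this section is Proposition~\ref{prop:exhaust}. We begin with the combinatorial statement on which it rests.

\begin{definition}
Let $(C_t)_{t\in T}$ be a definable family of subsets of a definable set $Y$, and fix a proper ind-definable ideal on $T$. Let $P\subseteq Y$ be definable. A box $\bar B$ of length $n$ \emph{dominates} a large set $A$ \emph{inside $P$} if
\[
\{(a,\bar b)\in T\times T^n:\ \emptyset\neq P\cap C(\bar b)\subseteq C_a\}
\]
is generic in $(A,B_1,\ldots,B_n)$.
\end{definition}

\begin{proposition}\label{prop:domination}
Let $(C_t)_{t\in T}$ be a consistent definable family of subsets of $Y$, and fix a proper ind-definable ideal on $T$. There are a definable set $P\subseteq Y$ and boxes $\bar A$ and $\bar B$, of the same positive length, such that inside $P$ the box $\bar B$ dominates every $A_i$ and the box $\bar A$ dominates every $B_i$.
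\end{proposition}
\begin{proof}
Suppose not. Say that a definable set $P\subseteq Y$ is \emph{alive} on a box $(B_1,\ldots,B_N)$ if, for all distinct indices $i_1,\ldots,i_k$, in any order, the set
\[
\{\bar b\in T^k: P\cap C(\bar b)\neq\emptyset\}
\]
is generic in $(B_{i_1},\ldots,B_{i_k})$. By Fact~\ref{fact:generic}(d) it is enough to check this for $k=N$. A set that is alive on a box is nonempty, and is alive on all of its sub-boxes. The following claim contradicts the polynomial bound on the dual shatter function.

\begin{claim}
For all $r\geq0$ and $n\geq1$, there are $t_1,\ldots,t_r\in T$ and a box of length $n$ on which at least $(3/2)^r$ atoms of $C_{t_1},\ldots,C_{t_r}$ are alive.
\end{claim}

We prove the claim by induction on $r$, for all $n$ at once. When $r=0$, consistency shows that $Y$ is alive on $(T,\ldots,T)$.

Assume the claim for $r$, and fix $n$. By Ramsey's theorem, choose $N$ such that every coloring of the $(n+1)$-element subsets of $\{1,\ldots,N\}$ with $2^{2^r(n+1)!}$ colors has a homogeneous set of size $2n$. Take $t_1,\ldots,t_r$, a box $(B_1,\ldots,B_N)$, and a collection $\mathcal P$ of atoms alive on it, with $(3/2)^r\leq|\mathcal P|\leq 2^r$. For $P\in\mathcal P$ let
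\[
R(P)=\{(t,\bar b)\in T\times T^n: P\cap C(\bar b)\subseteq C_t\}.
\]
We shrink the box by finitely many applications of Lemma~\ref{lem:box}. We may then assume that, for each $P\in\mathcal P$ and each tuple $(i_0,\ldots,i_n)$ of distinct indices, either $R(P)$ or its complement is generic in $(B_{i_0},\ldots,B_{i_n})$. In the first case we call the tuple \emph{$P$-positive}.

By the choice of $N$, there is a set $H$ of $2n$ indices within which, for each $P\in\mathcal P$, being $P$-positive depends only on the order type of the tuple. Let $H_1$ and $H_2$ be the lower and upper halves of $H$. Say that $H_1$ \emph{splits} $P$ if there is no $P$-positive tuple $(i,\bar\jmath)$ with $i\in H_1$ and $\bar\jmath$ an enumeration of $H_2$. Define ``$H_2$ splits $P$'' symmetrically.

Every $P\in\mathcal P$ is split by $H_1$ or by $H_2$. Otherwise, by homogeneity, there are enumerations $\bar\imath$ of $H_1$ and $\bar\jmath$ of $H_2$ such that $(i,\bar\jmath)$ is $P$-positive for all $i\in H_1$, and $(j,\bar\imath)$ is $P$-positive for all $j\in H_2$. Since $P$ is alive, Fact~\ref{fact:generic}(a) then shows that $P$ and the boxes $(B_{i_1},\ldots,B_{i_n})$ and $(B_{j_1},\ldots,B_{j_n})$ satisfy the conclusion of the proposition.

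So one of the two halves, say $H_1$, splits at least half of the members of $\mathcal P$. Fix $i\in H_1$. We apply Fact~\ref{fact:generic}(c) to the finitely many boxes $(B_i,B_{j_1},\ldots,B_{j_n})$, where $\bar\jmath$ enumerates $H_2$. For $t\in B_i$ outside a small set, we obtain the following.
\begin{enumerate}[(i)]
\item For every $P\in\mathcal P$, the set $P\cap C_t$ is alive on $(B_j)_{j\in H_2}$. This is because $P$ is alive on $(B_1,\ldots,B_N)$.
\item For every $P\in\mathcal P$ split by $H_1$, the set $P\setminus C_t$ is alive on $(B_j)_{j\in H_2}$. This is because the complement of $R(P)$ is generic in each of the boxes above.
\end{enumerate}
Let $t_{r+1}$ be any such $t$. Then at least $\frac32|\mathcal P|$ atoms of $C_{t_1},\ldots,C_{t_{r+1}}$ are alive on a box of length $n$. This proves the claim and the proposition.
\end{proof}

\begin{corollary}\label{cor:refine}
Let $(C_t)_{t\in T}$ be a consistent definable family of subsets of $Y$. Then $T$ is a finite union of definable sets $T'$ such that $(C_t)_{t\in T'}$ is refined by a definable filter base on $Y$.
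\end{corollary}
\begin{proof}
Call a definable set $A\subseteq T$ small if there are finitely many definable filter bases on $Y$ such that every $C_t$ with $t\in A$ contains a member of one of them. This defines an ideal. It is ind-definable, since the condition is first-order once the formulas defining the filter bases are fixed. The set of $t$ such that $C_t$ contains a member of a given definable filter base is definable, so it suffices to show that $T$ is small.

Suppose not, and take $P$, $\bar A$ and $\bar B$ from Proposition~\ref{prop:domination}. By Fact~\ref{fact:generic}(b) and (c), after removing a small set from each $A_i$ and each $B_i$, we may assume that for every $a\in\bigcup_iA_i$ the set
\[
\{\bar b:\emptyset\neq P\cap C(\bar b)\subseteq C_a\}
\]
is generic in $\bar B$, and that the same holds with $\bar A$ and $\bar B$ exchanged.

Let $\FF$ be the definable family of nonempty sets of the form $P\cap C(\bar b)$ with $\bar b\in\prod_iB_i$. Let $\bar b,\bar b'\in\prod_iB_i$. By Fact~\ref{fact:generic}(a) there is $\bar a\in\prod_iA_i$, and then $\bar b''\in\prod_iB_i$, such that
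\[
\emptyset\neq P\cap C(\bar b'')\subseteq P\cap C(\bar a)\subseteq P\cap C(\bar b)\cap C(\bar b').
\]
So $\FF$ is a filter base. It refines $(C_a)_{a\in A_1}$, which contradicts that $A_1$ is large.
\end{proof}

Given a definable family $(A_t)_{t\in M}$ and a definable filter base $\FF$ on $M$, let
\[
\liminf_{t\to\FF}A_t=\bigcup_{F\in\FF}\ \bigcap_{t\in F}A_t.
\]
We say that an ideal is \emph{closed under one-variable limits} if it contains this set whenever it contains every $A_t$.

\begin{proposition}\label{prop:exhaust}
Let $T\subseteq M$ be definable, and let $\II$ be an ind-definable ideal on $T$ that is closed under one-variable limits. Suppose that there is a definable family $(T_u)_{u\in\Omega}$ of members of $\II$ such that every finite subset of $T$ is contained in some $T_u$. Then $T\in\II$.
\end{proposition}
\begin{proof}
Suppose that $\II$ is proper. Call a definable set $R\subseteq T\times T^n$ an \emph{$n$-witness} if it is generic in some box $(A,B_1,\ldots,B_n)$ and $R^{\bar b}$ is small for every $\bar b\in T^n$. There is no $0$-witness, since $R$ and $A\setminus R$ would both be small.

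We first show that an $n$-witness exists for some $n$. The sets $U_t=\{u\in\Omega:t\in T_u\}$, for $t\in T$, form a consistent definable family. By Proposition~\ref{prop:domination} there are $n$ and a definable set $P\subseteq\Omega$ such that
\[
R=\{(a,\bar b)\in T\times T^n:\emptyset\neq P\cap U(\bar b)\subseteq U_a\}
\]
is generic in some box. If $u\in P\cap U(\bar b)$ then $R^{\bar b}\subseteq T_u$, and if there is no such $u$ then $R^{\bar b}=\emptyset$. So $R$ is an $n$-witness.

We reach a contradiction by turning any $n$-witness $R$, with $n>0$, into an $(n-1)$-witness. Let $R$ be generic in $(A,B_1,\ldots,B_n)$. Take $R'$ generic in $(A,B_1,\ldots,B_{n-1})$ such that $B_n\setminus R_w$ is small for all $w\in R'$. Since $B_n$ is large, $(R_w)_{w\in R'}$ is a consistent definable family of subsets of $M$. By Corollary~\ref{cor:refine}, $R'$ is a finite union of definable sets $W$ such that $(R_w)_{w\in W}$ is refined by a definable filter base on $M$. By Lemma~\ref{lem:box} and Fact~\ref{fact:generic}(a), one of these sets $W$ is generic in a sub-box of $(A,B_1,\ldots,B_{n-1})$. Let $\FF$ be the corresponding filter base.

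Fix $\bar b\in T^{n-1}$. If $(a,\bar b)\in W$, then there is $F\in\FF$ such that $(a,\bar b,t)\in R$ for all $t\in F$. In other words,
\[
W^{\bar b}\subseteq\liminf_{t\to\FF}R^{(\bar b,t)},
\]
where $R^{(\bar b,t)}=\emptyset$ for $t\notin T$. The right-hand side is small, because $\II$ is closed under one-variable limits. Hence $W$ is an $(n-1)$-witness.
\end{proof}

\section{Definable compactness}\label{sec:compactness}

\subsection{NIP structures}

We first treat families with a single parameter.

\begin{lemma}\label{lem:unary}
Let $\MM$ be NIP and $\aleph_1$-saturated, in a countable language, and let $(X,\tau)$ be multicurve-compact. Let $(C_a)_{a\in M}$ be a definable family of closed sets that is refined by a definable filter base $(D_u)_{u\in\Omega}$ on $X$. Then $\bigcap_{a\in M}C_a\neq\emptyset$.
\end{lemma}
\begin{proof}
The sets $T_u=\{a\in M:D_u\subseteq C_a\}$ form an upward directed cover of $M$. Let $\II_0$ consist of the definable sets contained in some $T_u$. Let $\II_{k+1}$ consist of the definable sets contained in $\liminf_{t\to\FF}A_t$, for some definable filter base $\FF$ on $M$ and some definable family $(A_t)_{t\in M}$ of members of $\II_k$. Constant families show that $\II_k\subseteq\II_{k+1}$. We check that Proposition~\ref{prop:exhaust} applies to $\II=\bigcup_k\II_k$.

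\textbf{$\II$ is an ideal.} If $A\in\II_k$ and $B\in\II_l$, then $A\cup B\in\II_{k+l}$. This follows by induction on $k+l$, from the directedness of the sets $T_u$ and the inclusion
\[
\Big(\liminf_{t\to\FF}A_t\Big)\cup B\subseteq\liminf_{t\to\FF}\,(A_t\cup B).
\]

\textbf{$\II$ is ind-definable.} It is enough to show this for each $\II_k$, and it is clear for $\II_0$. Assume it for $\II_k$. Fix formulas that define a family $\FF$ and a family $(A_t)_{t\in M}$ from a parameter $z$. For a definable family $(E_e)$, the condition that $\FF$ is a filter base and $E_e\subseteq\liminf_{t\to\FF}A_t$ is definable in $(e,z)$. The condition that $A_t\in\II_k$ for all $t$ is ind-definable in $z$. Now quantify existentially over $z$, and take the union over the countably many choices of formulas.

\textbf{$\II$ is closed under one-variable limits.} Let $(A_t)_{t\in M}$ be a definable family of members of $\II$. The ind-definable sets $\{t:A_t\in\II_k\}$ increase with $k$ and cover $M$. By saturation one of them equals $M$, and then every limit of the family belongs to $\II_{k+1}$.

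Hence $M\in\II$. It remains to show, by induction on $k$, that the set $C[A]=X\cap\bigcap_{a\in A}C_a$ is nonempty for every $A\in\II_k$. If $A\subseteq T_u$, then $D_u\subseteq C[A]$. Suppose that $A\subseteq\liminf_{t\to\FF}A_t$ with every $A_t$ in $\II_k$. By the induction hypothesis $(C[A_t])_{t\in M}$ is a multicurve. Let $x$ be a cluster point of it along $\FF$. For each $a\in A$ there is $F\in\FF$ such that $C[A_t]\subseteq C_a$ for all $t\in F$. Since $C_a$ is closed, $x\in C_a$. So $x\in C[A]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $X\neq\emptyset$.

\textbf{(1)$\Rightarrow$(2).} The sets $\cl(\bigcup_{t\in F}\Gamma_t)$, for $F\in\FF$, form a definable filter base of closed sets.

\textbf{(2)$\Rightarrow$(3).} Given a consistent definable family of closed sets, pass to a reduct in a countable language that defines the family and the space. This preserves NIP and (2). Then pass to an $\aleph_1$-saturated elementary extension. Condition (2) is again preserved, because it is expressed by one sentence for each choice of formulas defining a multicurve and a filter base. The family remains a consistent family of closed sets, and having a transversal of a given finite size is a first-order property. So we may work under the assumptions of Lemma~\ref{lem:unary}.

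We show by induction on $n$ that every consistent definable family $(C_t)_{t\in T}$ of closed sets with $T\subseteq M^n$ has a finite transversal. This is trivial for $n=0$, so let $n>0$. By Corollary~\ref{cor:refine} we may assume that the family is refined by a definable filter base $\DD$ on $X$. Put $C_t=X$ for $t\in M^n\setminus T$, and consider the definable family of closed sets
\[
E_c=\bigcap_{a\in M}C_{(c,a)},\qquad c\in M^{n-1}.
\]
For any $c_1,\ldots,c_k$, the family $(C_{(c_1,a)}\cap\cdots\cap C_{(c_k,a)})_{a\in M}$ is refined by $\DD$. By Lemma~\ref{lem:unary} its intersection, which is $E_{c_1}\cap\cdots\cap E_{c_k}$, is nonempty. So $(E_c)_{c\in M^{n-1}}$ is consistent. By the induction hypothesis it has a finite transversal, and this is also a transversal of $(C_t)_{t\in T}$.

\textbf{(3)$\Rightarrow$(1).} This is Fact~\ref{fact:basic}(i).

\textbf{(1)$\Rightarrow$(4).} Given $\CC$, take $l$ from Fact~\ref{fact:pq}. The sets
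\[
\{(x_1,\ldots,x_l)\in X^l:x_i\in C\text{ for some }i\},\qquad C\in\CC,
\]
form a consistent definable family of closed subsets of $X^l$. By Fact~\ref{fact:basic}(ii) and the implication (1)$\Rightarrow$(3) for $X^l$, this family has a finite transversal. The coordinates of its points form a finite transversal of $\CC$.

\textbf{(4)$\Rightarrow$(3).} A consistent definable family has the $(\omega,q)$-property for every $q$. By NIP its dual shatter function is $o(n^q)$ when $q$ is large.

Finally, if $\MM$ has definable Skolem functions then every multicurve contains a curve with the same domain. A cluster point of that curve is a cluster point of the multicurve.
\end{proof}

\begin{remark}
The proof uses coordinates on index sets, but never on $X$. It therefore applies equally to spaces definable in $\MM^{\mathrm{eq}}$, with multicurves still indexed by subsets of $M$.
\end{remark}

\begin{remark}
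A definable family $\SSS$ in an o-minimal structure has VC-codensity at most $\dim\bigcup\SSS$ (see~\cite[Section 3]{AG25}). So in that setting (4) applies whenever $q>\dim\bigcup\CC$. For the same reason, Fact~\ref{fact:pq} shows that the $(\omega,q)$-property can replace the $(p,q)$-property in the theorem on tame transversals in~\cite[Section 3]{AG21}, as was asked there. This consequence needs only the cited results.
\end{remark}

\subsection{Ordered structures}

In this subsection $\MM$ is a dp-minimal expansion of a linear order. The \emph{upper end} of a nonempty definable set $D\subseteq M$ is the filter base $\{D\cap[t,+\infty):t\in D\}$, and the \emph{lower end} is defined symmetrically. A family $(C_t)_{t\in D}$ is \emph{monotone} if it is increasing or decreasing in $t$.

\begin{fact}\label{fact:cofinal}
Let $I\subseteq M$ be nonempty and definable. In any definable family of subsets of $I$, the number of pairwise disjoint members that are cofinal in $I$ is bounded.
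\end{fact}

This is a standard observation (compare~\cite{Sim11}). It is clear if $I$ has a maximum. Otherwise, given $n$ such members, we can choose $n$ disjoint intervals that each meet all of them. If $n$ is unbounded this yields an ICT pattern of depth two in one variable, contrary to dp-minimality.

\begin{lemma}\label{lem:ends}
Every definable filter base $\FF$ on $M$ is refined by an end of a definable subset of one of its members.
\end{lemma}
\begin{proof}
Let $H$ be the set of $t$ such that $(-\infty,t]$ is disjoint from some member of $\FF$. If every $F\in\FF$ meets $H$, then by directedness every $F\cap H$ is cofinal in $H$. If some member misses $H$, then every $F\setminus H$ is coinitial in $M\setminus H$. So, reversing the order if necessary, there is a nonempty definable set $I$ such that $F\cap I$ is cofinal in $I$ for all $F\in\FF$.

By Fact~\ref{fact:cofinal} there is no infinite sequence $F_1\supseteq F_2\supseteq\cdots$ in $\FF$ with every $(I\cap F_k)\setminus F_{k+1}$ cofinal in $I$. Hence there is $F_0\in\FF$ such that, for all $F\in\FF$, the set $(I\cap F_0)\setminus F$ is not cofinal in $I$. The upper end of $I\cap F_0$ refines $\FF$.
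\end{proof}

For condition (6) we use two known results.

\begin{fact}\label{fact:types}
\begin{enumerate}[(i)]
\item For every definable family $\SSS$ of subsets of $M^m$ there is a definable family $\DD$ with the following property. Given finitely many members of $\SSS$, the set $M^m$ is covered by finitely many members of $\DD$, each of which lies within one of their atoms. This holds because $\MM$ is distal~\cite{Sim13}, by~\cite[Theorem 21]{CS15}.
\item A formula over a monster model that does not divide over $M$ belongs to a global $M$-definable type~\cite[Theorem 5]{SS14},~\cite[Theorem 1.1]{CK12}.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Clearly (1) implies (5) and (7).

\textbf{(5)$\Rightarrow$(2).} By Lemma~\ref{lem:ends} it suffices to find cluster points along ends. A cluster point along an end is a common point of a monotone definable family of nonempty closed sets.

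\textbf{(3)$\Rightarrow$(6).} Let $p$ be a definable type in $X$. Apply Fact~\ref{fact:types}(i) to a definable basis of $\tau$, obtaining $\DD$. The sets $\cl(D\cap X)$, for $D\in\DD\cap p$, form a consistent definable family, which has a finite transversal $\{x_1,\ldots,x_k\}$. If no $x_i$ is a limit of $p$, then each $x_i$ has a basic neighborhood $U_i\notin p$. Some $D\in\DD\cap p$ is disjoint from every $U_i$. Then $\cl(D\cap X)$ contains no $x_i$, a contradiction.

\textbf{(6)$\Rightarrow$(1).} Let $(C_u)_{u\in\Omega}$ be a definable filter base of closed sets. In a monster model, choose an index $b$ such that $C_b\subseteq C_u$ for all $u\in\Omega(M)$. As the family is consistent, the formula $x\in C_b$ does not divide over $M$. By Fact~\ref{fact:types}(ii), some definable type over $M$ contains every $C_u$. A limit of this type is a common point.

\textbf{(7)$\Rightarrow$(5) for Hausdorff $\tau$.} We adapt the construction of choice functions in~\cite[Section 4]{AG21}. Let $X\subseteq M^m$, and let $\gamma$ be a curve with domain $D$. Finitely many distinct cluster points of $\gamma$ at the upper end have disjoint basic neighborhoods, whose preimages are cofinal in $D$. By Fact~\ref{fact:cofinal} there are only finitely many such cluster points. Let $\ell(\gamma)$ be the lexicographically least one. It is uniformly definable from $\gamma$, and lies in the closure of the image of $\gamma$.

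Let $(C_t)$ be a family as in (5). For $k=m,\ldots,0$, and $(x_1,\ldots,x_k)$ in the projection of $C_t$ to $M^k$, define $f_k(t,x_1,\ldots,x_k)\in C_t$ by
\[
f_m(t,\bar x)=\bar x,\qquad f_{k-1}(t,x_1,\ldots,x_{k-1})=\ell\big(f_k(t,x_1,\ldots,x_{k-1},\cdot\,)\big).
\]
Then $f_0$ is a curve with $f_0(t)\in C_t$. A cluster point of $f_0$, at the end towards which the family decreases, lies in every $C_t$.
\end{proof}

In the o-minimal case, nested families also appear in the proofs of~\cite{AG21,AG25}, and the latter paper discusses them as a notion of compactness.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $\MM$ has choice for germs and that $(X,\tau)$ is curve-compact. By Lemma~\ref{lem:ends} and o-minimality, a definable filter base on $M$ is refined either by a singleton or by the intervals on one side of some $a\in M\cup\{\pm\infty\}$. In the first case every multicurve has a cluster point. In the second, we select a curve inside the multicurve near $a$, and any limit of this curve is a cluster point. By Theorem~\ref{thm:A} the space is definably compact.

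Conversely, suppose that $(Y_t)_{a<t<b}$ has no definable selection near $a$, the case of $b$ being symmetric. Give $X=\{(t,y):a<t<b,\ y\in Y_t\}$ the topology with basis
\[
U_s=\{(t,y)\in X:t>s\},\qquad a<s<b.
\]
The complements of these sets show that $X$ is not definably compact. Let $\gamma=(\gamma_1,\gamma_2)$ be a definable map from an interval to $X$, and let $c\in[a,b]$ be the limit of $\gamma_1$ at one endpoint. If $c=a$, then by the monotonicity theorem $\gamma_1$ restricts to a bijection onto some interval $(a,a')$, and $\gamma_2\circ\gamma_1^{-1}$ is a selection there. So $c>a$, and $\gamma$ converges at that endpoint to every $(t,y)\in X$ with $t<c$. Hence $X$ is curve-compact.
\end{proof}

\subsection{Examples}

We now show that Theorem~\ref{thm:A} cannot be strengthened in several natural ways. Two of these need only the discrete topology on $M$, which is definably compact whenever the theory lacks the strict order property. In an infinite pure set the nonalgebraic type has no limit, so (6) cannot be added to Theorem~\ref{thm:A}. In the random graph the sets of neighbors of vertices form a consistent family with no finite transversal, so (1) does not imply (3) without NIP.

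The one-variable test also fails without NIP.

\begin{example}\label{ex:IP}
Consider the finite structures that are partitioned by unary predicates $Q,V_1,V_2,\ldots$ and carry binary functions $g_1,g_2,\ldots$ subject to the following rule. If $v\neq w$ lie in the same $V_n$ and $i\leq n$, then $g_i(v,w)\in Q$. In all other cases $g_i(v,w)=v$. This is a Fra\"iss\'e class: to amalgamate, take the disjoint union over the base, and use one new point of $Q$ for all the missing values required to lie in $Q$. Let $M$ be its limit. For $x=(v,w)\in M^2$ put
\[
S(x)=\{g_i(v,w):i\geq1\}\cap Q.
\]
The sets $S(x)$ are exactly the finite subsets of the infinite set $Q$. Let $\MM$ be $M$ with the single ternary relation $u\in S(v,w)$.

Give $X=M^2$ the topology with basis $\{x:S(x)\cap S(y)=S(z)\}$, for $y,z\in M^2$. This is the pullback under $S$ of the product topology on $2^Q$. The closed sets $\{x:S(x)\supseteq S(y)\}$ form a definable filter base with empty intersection, so $X$ is not definably compact.

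We show that $X$ is multicurve-compact. Let $(\Gamma_t)_{t\in D}$ be a multicurve defined over a finite substructure $A$ of the Fra\"iss\'e limit. Let $\FF$ be a filter base on $D$, and extend it to an ultrafilter $\UU$. Let $A_t$ be the substructure generated by $A$ and $t$. Since $A$ meets only finitely many sets $V_n$, the size of $A_t$ is bounded independently of $t$. Hence
\[
K=\{u\in Q:u\in A_t\text{ for $\UU$-almost all }t\}
\]
is finite. Choose points $x_t\in\Gamma_t$ arbitrarily. There is $x\in X$ such that $S(x_t)\cap K=S(x)$ for $\UU$-almost all $t$.

Let $F\in\FF$, and let $E$ be a finite set with $K\subseteq E\subseteq Q$. Choose $t\in F$ with $A_t\cap E=K$ and $S(x_t)\cap K=S(x)$. By homogeneity, some automorphism $\sigma$ fixes $A_t$ pointwise and moves $S(x_t)\setminus A_t$ off $E$. Then $\sigma(x_t)\in\Gamma_t$ and $S(\sigma(x_t))\cap E=S(x)$. So $x$ is a cluster point along $\FF$.
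\end{example}

The last two structures are definable on one-dimensional sets in o-minimal structures, and hence are dp-minimal. They show that the linear order is needed for conditions (7) and (5) of Theorem~\ref{thm:B}, respectively.

\begin{example}\label{ex:curves}
Let $M=\mathbb Q\times\{1,2,3\}$, preordered by the first coordinate. Let $X\subseteq M^2$ be the set of pairs of distinct equivalent points, with the discrete topology. The final segments of the preorder show that $X$ is not definably compact.

Let $\gamma$ be a curve in $X$ defined over a finite set $A$. Suppose that $\gamma(t)$ lies in a class disjoint from $A$. Transposing two points of that class, both different from $t$, gives an automorphism that fixes $A$ and $t$ but moves $\gamma(t)$. This is impossible. So every curve has finite image, and therefore has a cluster point along every filter base.
\end{example}

\begin{example}\label{ex:chains}
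For an elementary extension $R$ of $(\R,<,+,1)$, let $\MM_R$ be the set $R\times\{0,1\}$ with the partial order
\[
(s,i)\preceq(s',i')\iff s+|i-i'|\leq s'.
\]
Let $\MM=\MM_\R$. The nonempty sets $\{z:x\prec z\prec y\}$ that are linearly ordered are exactly the open intervals of length less than $2$ on either line. So the euclidean topology is definable in $\MM$. The subspace $X=\{x:x\succeq(0,0)\}$ is not definably compact, as witnessed by the closed sets $\{x:x\succeq y\}$ for $y\in X$. We show that, nevertheless, every definable chain of nonempty closed subsets of $X$ has a common point.

Suppose that some such chain does not. Closed bounded sets are compact, so for every $y\in X$ some member lies above $y$. Replace the members by their upward closures, and call the resulting definable chain $\CC$. Each member has infima $a$ and $b$ on the two lines, with $|a-b|\leq1$.

Pass to $\MM_R$ with $R$ non-archimedean. Choose a member $C$ of $\CC$ whose infimum $a$ on the first line exceeds every real number, and let $G$ be the set of elements of $R$ at finite distance from $a$. An automorphism supported on $G\times\{0,1\}$ fixes $\MM$ pointwise, so it permutes the members of $\CC$. Exchanging the two lines over $G$ is such an automorphism. Since $\CC$ is a chain, it follows that every member whose infima lie in $G$ has equal infima.

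Now take an increasing bijection $h$ of $G$ that commutes with $s\mapsto s+2$, fixes $a$, and moves $a-1$. The map given on $G\times\{0,1\}$ by
\[
(s,0)\mapsto(h(s),0),\qquad(s,1)\mapsto(h(s-1)+1,1),
\]
and equal to the identity elsewhere, is also an automorphism. It sends $C$ to a member whose infima are $a$ and $h(a-1)+1\neq a$, a contradiction.
\end{example}

The structure in the last example lacks definable Skolem functions. We do not know the answer to the following.

\begin{question}
In an NIP structure with definable Skolem functions, can definable compactness be tested on definable chains of closed sets?
\end{question}

\begin{thebibliography}{BKR26}

\bibitem[AG21]{AG21}
Pablo And\'ujar Guerrero.
Types, transversals and definable compactness in o-minimal structures.
arXiv:2111.03802, 2021.

\bibitem[AG25]{AG25}
Pablo And\'ujar Guerrero.
Definable compactness in o-minimal structures.
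{\em Model Theory}, 4(2), 2025. arXiv:2405.07112.

\bibitem[AGJ22]{AGJ}
Pablo And\'ujar Guerrero and Will Johnson.
Around definable types in $p$-adically closed fields.
arXiv:2208.05815, 2022.

\bibitem[BK18]{BK18}
Gareth Boxall and Charlotte Kestner.
The definable $(p,q)$-theorem for distal theories.
{\em J. Symb. Log.}, 83(1):123--127, 2018.

\bibitem[BKR26]{BKR26}
Gareth Boxall, Charlotte Kestner, and Tsinjo Rakotonarivo.
Local definable $(p,q)$-theorem and a refinement.
arXiv:2610.21738, 2026.

\bibitem[CK12]{CK12}
Artem Chernikov and Itay Kaplan.
Forking and dividing in $\mathrm{NTP}_2$ theories.
{\em J. Symbolic Logic}, 77(1):1--20, 2012.

\bibitem[CS15]{CS15}
Artem Chernikov and Pierre Simon.
Externally definable sets and dependent pairs II.
{\em Trans. Amer. Math. Soc.}, 367(7):5217--5235, 2015.

\bibitem[CS21]{CS21}
Artem Chernikov and Sergei Starchenko.
Definable regularity lemmas for NIP hypergraphs.
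{\em Q. J. Math.}, 72(4), 2021. arXiv:1607.07701.

\bibitem[Fuj23]{Fuj23}
Masato Fujita.
Definable compactness in definably complete locally o-minimal structures.
arXiv:2303.01644, 2023.

\bibitem[Joh18]{Joh18}
Will Johnson.
Interpretable sets in dense o-minimal structures.
{\em J. Symb. Log.}, 83(4):1477--1500, 2018.

\bibitem[JP24]{JP24}
Attila Jung and D\"om\"ot\"or P\'alv\"olgyi.
A note on infinite versions of $(p,q)$-theorems.
arXiv:2412.04066, 2024.

\bibitem[Kap24]{Kap24}
Itay Kaplan.
A definable $(p,q)$-theorem for NIP theories.
{\em Adv. Math.}, 436, 2024. arXiv:2210.04551.

\bibitem[Mat04]{Mat04}
Ji\v{r}\'{\i} Matou\v{s}ek.
Bounded VC-dimension implies a fractional Helly theorem.
{\em Discrete Comput. Geom.}, 31(2):251--255, 2004.

\bibitem[PS99]{PS99}
Ya'acov Peterzil and Charles Steinhorn.
Definable compactness and definable subgroups of o-minimal groups.
{\em J. London Math. Soc. (2)}, 59(3):769--786, 1999.

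\bibitem[Sim11]{Sim11}
Pierre Simon.
On dp-minimal ordered structures.
{\em J. Symbolic Logic}, 76(2):448--460, 2011.

\bibitem[Sim13]{Sim13}
Pierre Simon.
Distal and non-distal NIP theories.
{\em Ann. Pure Appl. Logic}, 164(3):294--318, 2013.

\bibitem[Sim15]{Sim15}
Pierre Simon.
Rosenthal compacta and NIP formulas.
{\em Fund. Math.}, 231(1):81--92, 2015.

\bibitem[SS14]{SS14}
Pierre Simon and Sergei Starchenko.
On forking and definability of types in some dp-minimal theories.
{\em J. Symb. Log.}, 79(4):1020--1024, 2014.

\end{thebibliography}
\end{document}
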